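\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\im}{\operatorname{Im}}

\title[Tails of bulk and boundary chaos up to criticality]{Exact tails for bulk and boundary Gaussian multiplicative chaos up to the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute in closed form the joint right tail of the bulk and boundary Gaussian multiplicative chaos measures of a log-correlated field with Neumann-type covariance. The result holds for every coupling constant $\gamma\in(0,2]$, the critical one included, and for every continuous correction to the covariance. It sharpens the moment bound of \cite{Hua23} and the subcritical tail estimate of \cite{HL25}. As consequences, we obtain the extended Seiberg bounds at $\gamma=2$, and we prove the conjecture of \cite{Hua25} on the range of finite moments of bulk/boundary quotients.
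\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and backgrounds}
Gaussian multiplicative chaos, introduced by Kahane \cite{Kah85}, gives a meaning to the exponential of a log-correlated Gaussian field. David, Kupiainen, Rhodes and Vargas \cite{DKRV16} expressed the correlation functions of Liouville conformal field theory as moments of such measures. The conditions under which these moments are finite are known as the extended Seiberg bounds.

On a domain with boundary, the construction of Huang, Rhodes and Vargas \cite{HRV18} involves two measures built from the same field: a length measure $\nu$ on the boundary and an area measure $\mu$ in the bulk. The reference measure of $\mu$ blows up along the whole boundary, and $\mu$ has infinite mean as soon as $\gamma\geq\sqrt2$. The classical results on moments and tails therefore do not apply to it. This paper describes the large values of the pair $(\mu,\nu)$.

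\subsection{Moment bounds and tail profiles}
For $\gamma\in(0,2)$, Huang \cite{Hua23} proved that the bulk mass of a Carleson cube has a finite moment of order $p$ if and only if $p<2/\gamma^2$. The critical case $\gamma=2$, where the measure was constructed in \cite[Section~4]{HRV18}, was postponed there, and we know of no later treatment of its moment threshold or its tail.

Two subsequent papers refine the subcritical result. Huang \cite{Hua25} showed that, for $p,q\ge0$, the quotient $\mu^p/\nu^q$ is integrable when $p<\min(2/\gamma^2+q/2,4/\gamma^2)$. He conjectured that this condition is optimal and that the moment is infinite at the threshold. Huang and Liu \cite{HL25} proved that the tail of the bulk mass is equivalent to $Ct^{-2/\gamma^2}$ for the exactly scale invariant kernel, and recorded an extension to some other kernels. Their constant is the expectation of a quotient of two chaos integrals along a conditioned Brownian path. They also raise the question of universal tail profiles for bulk/boundary quotients.

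Without a boundary singularity, precise tails are due to Barral and Jin \cite{BJ14}, Rhodes and Vargas \cite{RV19}, and Wong \cite{Won20,Won19}. Wong treats both the subcritical and the critical case, when the correction to the logarithmic kernel is a difference of two covariances of continuous fields.

\subsection{Main results}
Let $\Omega$ be a relatively open subset of the closed upper half-plane $\overline{\HH}$. Let $X$ be a centered Gaussian field on $\Omega$ with covariance
\begin{equation}\label{eq:kernel}
K(z,w)=-\ln|z-w||z-\overline w|+g(z,w).
\end{equation}
Unless stated otherwise, $g$ is continuous. We write $g_x=g(x,x)$ for $x\in\R$. Let $X_\epsilon$ be the convolution of $X$ with a smooth bump, taken in the plane at interior points and along $\R$ at boundary points. For $\gamma\in(0,2)$, define
\[
M_\gamma=\lim_{\epsilon\to0}e^{\gamma X_\epsilon-\frac{\gamma^2}{2}\E[X_\epsilon^2]}d^2z\ \text{ on }\Omega\cap\HH,\qquad
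\nu_\gamma=\lim_{\epsilon\to0}e^{\frac\gamma2X_\epsilon-\frac{\gamma^2}{8}\E[X_\epsilon^2]}dx\ \text{ on }\Omega\cap\R.
\]
The critical measures are the vague limits in probability, on the same two sets,
\begin{equation}\label{eq:critical}
M_2=\lim_{\gamma\uparrow2}\frac{M_\gamma}{2-\gamma},\qquad \nu_2=\lim_{\gamma\uparrow2}\frac{\nu_\gamma}{2-\gamma};
\end{equation}
see Section~\ref{sec:gmc}. For every $\gamma\in(0,2]$, the bulk measure is
\[
\mu_\gamma(dz)=\im(z)^{-\gamma^2/2}M_\gamma(dz).
\]
We usually drop the index $\gamma$. The Carleson cube over a compact interval $I$ is $Q_I=I\times[0,|I|]$.

Let $\sG_a$ denote a random variable with density $s^{a-1}e^{-s}/\Gamma(a)$ on $(0,\infty)$. Put
\[
\theta=\frac4{\gamma^2},\qquad \sQ=\frac2\gamma+\frac\gamma2,
\]
and
\[
c_\gamma=\frac{(2\pi)^{\theta-1}}{\Gamma(1-\frac{\gamma^2}{4})^{\theta}},\quad
\lambda_\gamma=\frac{2^{\gamma^2/2}}{4\sin\frac{\pi\gamma^2}{4}}\quad(\gamma<2),\qquad c_2=1,\quad\lambda_2=\frac1\pi.
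\]
A \emph{weight} is a bounded Borel function $\Omega\to[0,\infty)$ with compact support, which is continuous at Lebesgue-almost every point of $\Omega\cap\R$. The indicator of a Carleson cube is an example.

\begin{theo}[Joint tail profile]\label{th:joint}
Let $\gamma\in(0,2]$ and let $f,f_\partial$ be weights. For every bounded continuous $\varphi:[0,\infty)^2\to\R$ vanishing near the origin,
\begin{multline*}
\lim_{t\to\infty}t^{\theta}\,\E\Big[\varphi\Big(\frac{\mu(f)}{t^2},\frac{\nu(f_\partial)}{t}\Big)\Big]\\
=c_\gamma\int_{\Omega\cap\R}e^{\frac{\theta-1}{2}g_x}\int_0^\infty
\E\Big[\varphi\Big(f(x)\frac{\lambda_\gamma e^{-g_x/\theta}\ell^2}{\sG_\theta},\,f_\partial(x)\ell\Big)\Big]\frac{\theta\,d\ell}{\ell^{\theta+1}}\,dx.
\end{multline*}
\end{theo}

\begin{theo}[Tails of the bulk measure and of quotients]\label{th:tail}
Let $\gamma\in(0,2]$, $Q_I\subset\Omega$ and $b\in[0,1)$. As $t\to\infty$,
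\[
\PP\big[\mu(Q_I)^b\nu(I)^{1-2b}>t\big]\sim c_\gamma\lambda_\gamma^{b\theta}\,\frac{\Gamma((1-b)\theta)}{\Gamma(\theta)}\Big(\int_Ie^{(\frac{\theta-1}{2}-b)g_x}dx\Big)t^{-\theta}.
\]
In particular, the case $b=\frac12$ reads
\[
\PP[\mu(Q_I)>t]\sim C_\gamma\Big(\int_Ie^{(\frac{2}{\gamma^2}-1)g_x}dx\Big)t^{-2/\gamma^2},
\]
where
\[
C_\gamma=\frac{\Gamma(2/\gamma^2)}{\pi\,\Gamma(4/\gamma^2)}\left(\frac{\pi\,\Gamma(\gamma^2/4)}{\Gamma(1-\gamma^2/4)}\right)^{2/\gamma^2}\quad(\gamma<2),\qquad C_2=1.
\]
\end{theo}

\begin{theo}[Optimal moment bounds]\label{th:moments}
Let $\gamma\in(0,2]$ and $Q_I\subset\Omega$. If $\gamma<2$, it is enough to assume that $g$ is bounded.
\begin{enumerate}
\item For $p\ge0$ and $q\in\R$,
\[
\E\Big[\frac{\mu(Q_I)^p}{\nu(I)^q}\Big]<\infty\iff p<\min\Big(\frac2{\gamma^2}+\frac q2,\frac4{\gamma^2}\Big).
\]
\item Take finitely many distinct points $z_i$ in the interior of $Q_I\cap\HH$ and $s_j$ in the interior of $I$, with real parameters $\alpha_i,\beta_j$. For $p>0$, the integral
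\[
\int_{Q_I}\prod_i|z-z_i|^{-\gamma\alpha_i}\prod_j|z-s_j|^{-\gamma\beta_j}\,\mu(dz)
\]
has a finite moment of order $p$ if and only if
\[
p<\min\Big(\frac2{\gamma^2},\ \min_i\frac2\gamma(\sQ-\alpha_i),\ \min_j\frac1\gamma(\sQ-\beta_j)\Big).
\]
\end{enumerate}
\end{theo}

For $\gamma<2$ and $q=0$, part (1) is the threshold of \cite{Hua23}. For $\gamma<2$ and $q\geq0$, its ``only if'' direction is the conjecture of \cite{Hua25}. Part (2) is the extended Seiberg bound. It is known for $\gamma<2$ from \cite{HRV18,Hua23}, and the new case is $\gamma=2$.

\begin{rema}
There is no logarithmic correction to the tail at $\gamma=2$. For $\gamma<2$, the variable $\lambda_\gamma/\sG_\theta$ is, up to the normalization factor $2^{\gamma^2/2}$, the area of a quantum disk with unit boundary length \cite{AG21,ARS}. Thus a large value of $(\mu,\nu)$ has the statistics of one quantum disk attached at a boundary point.
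\end{rema}

\begin{rema}
We only treat planar domains. Theorem~\ref{th:tail} covers the quotients $\mu^p/\nu^q$ with $p\ge0$ and $q<p$. For $q\ge p>0$ we obtain the moment threshold, but no tail equivalent.
\end{rema}

\section{Mathematical background}
Constants $c,C$ are positive and may vary from one occurrence to the next. The letter $N$ denotes a standard Gaussian variable independent of the field.

\subsection{Classical and critical Gaussian multiplicative chaos}\label{sec:gmc}
The measure $M_\gamma$ is a classical chaos in dimension $2$, and $\nu_\gamma$ is a classical chaos in dimension $1$ with parameter $\gamma/\sqrt2$. For $\gamma<2$ they do not depend on the regularization \cite{Sha16,Ber17}. For a nondegenerate compact rectangle $S\subset\Omega\cap\HH$, a nondegenerate compact interval $I\subset\Omega\cap\R$ and $p\in\R$, one has \cite{Kah85,RV14}
\begin{equation}\label{eq:classical}
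\E[M(S)^p]<\infty\iff p<\theta\iff\E[\nu(I)^p]<\infty.
\end{equation}
When the correction to the logarithmic kernel is smooth, the limits \eqref{eq:critical} exist \cite{APS19,Pow21,Lac24}. They are then respectively $\sqrt{2\pi}$ and $\sqrt\pi$ times the critical measures normalized by $\sqrt{\ln(1/\epsilon)}$, and they satisfy \eqref{eq:classical} with $\theta=1$ \cite{DRSV14,Pow21}. We remove the smoothness assumption in Section~\ref{sec:gauss}.

\begin{prop}[Critical chaos for continuous kernels]\label{prop:exist}
For continuous $g$, the limits \eqref{eq:critical} exist and satisfy \eqref{eq:classical}. Almost surely, $M_2$ gives no mass to a given segment and $\nu_2$ gives no mass to a given point.
\end{prop}

Accordingly, we ignore the overlaps of rectangles along their sides.

\subsection{Comparison of kernels}
A \emph{mass} is an integral of a deterministic function against $M_\gamma$, $\mu_\gamma$ or $\nu_\gamma$, for some $\gamma\le2$. The function is nonnegative, nontrivial and compactly supported. It is either continuous, or a multiple of the indicator of a finite union of rectangles or intervals. For a smooth function $F$ on $(0,\infty)^n$, set
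\[
\mathcal DF(m)=\sum_im_i|\partial_iF(m)|+\sum_{i,j}m_im_j|\partial_{ij}F(m)|.
\]

\begin{lemm}[Comparison without convexity]\label{lem:compare}
Let $X^0,X^1$ be two fields whose kernels differ by at most $\Delta$. Let $\mathbf m^0,\mathbf m^1$ be vectors of $n$ masses, built in the same way from $X^0$ and $X^1$. Let $F$ and $G\ge0$ be bounded and smooth, with $\mathcal DF\le\Lambda G$ and $\mathcal DG\le\Lambda G$. Assume that the masses are almost surely positive and finite, or that $F,G$ extend continuously to $[0,\infty]^n$. Then
\[
\big|\E[F(\mathbf m^1)]-\E[F(\mathbf m^0)]\big|\le(e^{2\Lambda\Delta}-1)\,\E[G(\mathbf m^0)].
\]
In particular, $\E[G(\mathbf m^1)]\le e^{2\Lambda\Delta}\E[G(\mathbf m^0)]$. For subcritical masses, continuity of $g$ is not needed.
\end{lemm}

The proof is in Section~\ref{sec:gauss}. We mostly use it with
\[
\chi(u)=\Big(\frac{u}{1+u}\Big)^k,\qquad k\text{ a large integer}.
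\]
Taking $G=\chi(m/t)$ or $G=\chi(1/(tm))$ shows that almost sure finiteness, almost sure positivity, and convergence to zero in probability all pass from masses of $X^0$ to those of $X^1$.

Call \emph{gauge} a finite sum of monomials in positive finite masses, with real exponents and positive coefficients. Write $[Y]_q=\sup_{t>0}t^q\PP[Y>t]$.

\begin{coro}[Transfer and decorrelation]\label{cor:transfer}\leavevmode
\begin{enumerate}
\item Let $Y^0,Y^1$ be the same gauge for the fields $X^0,X^1$, and let $q>0$. Then $\E[(Y^1)^q]\le C\E[(Y^0)^q]$ and $[Y^1]_q\le C[Y^0]_q$. The constant depends only on $q$, $\Delta$ and the exponents.
\item Let $Y,Y'$ be gauges of one field, involving respectively masses in two disjoint compact sets $S,S'$. Suppose $|K|\le\Delta$ on $S\times S'$. Then $\E[YY']\asymp\E[Y]\E[Y']$, and for $0<q\le\theta$,
\[
\PP[Y>t,\,Y'>t]\le Ce^{c\Delta}[Y]_q[Y']_q\,t^{-2q},
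\]
where $c,C$ depend only on $\theta$ and the exponents.
\end{enumerate}
\end{coro}

\begin{proof}
We have $|u\chi'|+|u^2\chi''|\le C\chi$. Hence $G=\chi(Y/t)$ and $G=\chi(Y/t)\chi(Y'/t)$, viewed as functions of the masses, satisfy $\mathcal DG\le\Lambda G$ with $\Lambda$ independent of $t$. For $k\geq q+1$,
\[
2^{-k}\PP[Y>t]\le\E[\chi(Y/t)]\le k[Y]_qt^{-q},\qquad\int_0^\infty\E[\chi(Y/t)]t^{q-1}dt=C_{k,q}\E[Y^q].
\]
Lemma~\ref{lem:compare} now gives (1). For (2), compare the field with the one made of two independent copies, one near $S$ and one near $S'$.
\end{proof}

\subsection{Exact scaling relations}
The kernel $-\ln|z-w|$ is positive definite on any disk of radius $1$. By reflection, the \emph{exact kernel}
\[
K_0(z,w)=-\ln|z-w||z-\overline w|
\]
is a covariance near any cube $Q_I$ with $|I|\le\frac12$. It is invariant under horizontal translations, and $K_0(rz,rw)=K_0(z,w)+2\ln\frac1r$. As in \cite{Hua23,Hua25}, for $0<r\le1$ this gives
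\begin{equation}\label{eq:scaling}
\big(\mu(r\,\cdot),\nu(r\,\cdot)\big)\overset{\text{law}}=(W_r^2\mu,W_r\nu),\qquad W_r=r^{1+\frac{\gamma^2}{4}}e^{\frac\gamma2\sqrt{2\ln(1/r)}\,N}.
\end{equation}
The case $\gamma=2$ follows from \eqref{eq:critical}. We have
\[
\E[W_r^s]=r^{\zeta(s)},\qquad\zeta(s)=1-\frac{(s-1)(s-\theta)}{\theta}.
\]
We write $W=W_{1/2}$ and
\[
\rho(s)=2\E[W^s]=2^{(s-1)(s-\theta)/\theta}.
\]
Similarly, for the kernel $-\ln|z-w|$,
\begin{equation}\label{eq:scalingbulk}
M(r\,\cdot)\overset{\text{law}}=r^{2+\frac{\gamma^2}{2}}e^{\gamma\sqrt{\ln(1/r)}\,N}M.
\end{equation}

Let $R_n$, $n\ge n_0$, be the dyadic square annuli of size $2^{-n}$ around a point $z_0\in\HH$. Let $R'_n$ be the upper halves of those around a point $s_0\in\R$. By the scaling relations and Corollary~\ref{cor:transfer}, for any kernel \eqref{eq:kernel} and $p>0$,
\begin{equation}\label{eq:annuli}
\begin{aligned}
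\E\Big[\Big(\int_{R_n}|z-z_0|^{-\gamma\alpha}dM\Big)^p\Big]&\asymp2^{-n\gamma p(\sQ-\alpha-\gamma p/2)}\,\E[M(R_{n_0})^p],\\
\E\Big[\Big(\int_{R'_n}|z-s_0|^{-\gamma\beta}d\mu\Big)^p\Big]&\asymp2^{-n\gamma p(\sQ-\beta-\gamma p)}\,\E[\mu(R'_{n_0})^p].
\end{aligned}
\end{equation}
The implied constants do not depend on $n$, and stay bounded as $\gamma\uparrow2$ for bounded $\alpha,\beta$.

\subsection{Two exact formulas in the unit disk}\label{sec:disk}
Consider the field on $\overline\DD$ with covariance $-\ln|z-w||1-z\overline w|$. Let $M$ be its interior chaos, and let $L$ be the total mass of its boundary chaos with respect to arc length. For $0<a<\theta$, set $\alpha=\sQ-\gamma a/2$ and
\[
A_a=\int_\DD|z|^{-\gamma\alpha}\Big(\frac{1-|z|^2}{2}\Big)^{-\gamma^2/2}M(dz).
\]
Let $\gamma<2$. The Fyodorov--Bouchaud formula, proved by Remy \cite{Rem20}, states that
\begin{equation}\label{eq:FB}
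L\overset{\text{law}}=\frac{2\pi}{\Gamma(1-1/\theta)}\,\sG_1^{-1/\theta}.
\end{equation}
The FZZ formula, proved by Ang, Remy and Sun \cite[Theorem~1.2]{ARS}, states that for all Borel $F\ge0$,
\begin{equation}\label{eq:FZZ}
\E\big[L^aF(A_a/L^2)\big]=\E[L^a]\,\E\big[F(\lambda_\gamma/\sG_a)\big].
\end{equation}

Here is the translation from \cite{ARS}. The theorem there concerns the Liouville field with one bulk insertion $\alpha\in(\gamma/2,\sQ)$, conditioned to have boundary length $1$. It says that the area has the law of $1/(4\sin(\pi\gamma^2/4)\sG_a)$. By conformal covariance \cite{HRV18}, we may place the insertion at the center of $\DD$. The area and the length are then $2^{-\gamma^2/2}e^{\gamma c}A_a$ and $e^{\gamma c/2}L$, where the zero mode $c$ has the measure $e^{(\alpha-\sQ)c}dc$. Fixing the length produces the factor $L^a$ in \eqref{eq:FZZ}.

\section{Setup and strategy}

\subsection{Setup}
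We use the Whitney-type decomposition of \cite{Hua23}. If $I^{\rm L},I^{\rm R}$ are the two halves of $I$, then
\[
Q_I=Q_{I^{\rm L}}\cup Q_{I^{\rm R}}\cup U_I,\qquad U_I=I\times[|I|/2,|I|].
\]
For a fixed $b\in[\frac12,1)$, define
\[
\Phi(I)=\mu(Q_I)^b\nu(I)^{1-2b},\qquad\Upsilon(I)=\mu(U_I)^b\nu(I)^{1-2b},\qquad Z(I)=\nu(I)+\Phi(I),
\]
and let $V(I)=(\mu(Q_I),\nu(I))$. When the interval is omitted, it is $I_0=[0,\frac12]$. Under \eqref{eq:scaling}, each of $\Phi,\Upsilon,Z$ is multiplied by $W_r$.

Since $1-2b\le0$, we have
\begin{equation}\label{eq:subPhi}
\Phi(I)^{1/b}\le\Phi(I^{\rm L})^{1/b}+\Phi(I^{\rm R})^{1/b}+\Upsilon(I)^{1/b}.
\end{equation}
Likewise, if $I$ is cut into two intervals $I_1,I_2$ and $Q_I\subset Q_{I_1}\cup Q_{I_2}\cup S$, then
\begin{equation}\label{eq:subZ}
Z(I)\le Z(I_1)+Z(I_2)+\mu(S)^b\nu(I)^{1-2b}.
\end{equation}
Fix $q_1\in(\theta,\theta/b)$ and $p_1\in(bq_1,\theta)$. For compact $S\subset\Omega\cap\HH$, H\"older's inequality and \eqref{eq:classical} give
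\begin{equation}\label{eq:interior}
\E\big[(\mu(S)^b\nu(I)^{1-2b})^{q_1}\big]\le C_I\,\E[\mu(S)^{p_1}]^{bq_1/p_1}<\infty.
\end{equation}

For $v=(m,\ell)\in[0,\infty)^2$ and $u>0$, put
\[
\|v\|=\sqrt m+\ell,\qquad u\cdot v=(u^2m,u\ell).
\]
Thus $Z=\|V\|$ when $b=\frac12$. Let $\mathcal C$ be the class of smooth functions on $[0,\infty)^2$ that vanish near the origin and are constant outside a compact set. Let $\varphi\in\mathcal C$ and let $\epsilon$ be small. If all but at most one of $v_1,\dots,v_n$ satisfy $\|v_i\|\le\epsilon$, then the Lipschitz property gives
\begin{equation}\label{eq:jump}
\Big|\varphi\Big(\sum_iv_i\Big)-\sum_i\varphi(v_i)\Big|\le Cn\epsilon\,\one_{\{\|\sum_iv_i\|>c\}},
\end{equation}
with $c,C$ depending only on $\varphi$.

We say that a random vector $V$ has \emph{tail measure} $\Theta$, a measure on $[0,\infty)^2\setminus\{0\}$, if $[\|V\|]_\theta<\infty$ and
\[
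\lim_{t\to\infty}t^\theta\E[\varphi(t^{-1}\cdot V)]=\Theta(\varphi)\qquad\text{for all }\varphi\in\mathcal C.
\]
By the portmanteau theorem, the convergence extends to bounded, $\Theta$-almost everywhere continuous functions vanishing near the origin. Moreover $\Theta$ is homogeneous: $\int\varphi(u\cdot v)\Theta(dv)=u^\theta\Theta(\varphi)$.

\subsection{Structure of the proof}
A large value of $V$ comes from only one of the two lower cubes. For the exact kernel this leads to a renewal equation, whose characteristic roots are the solutions $1$ and $\theta$ of $\rho(s)=1$. This reduction goes back to Durrett and Liggett \cite{DL83} and Goldie \cite{Gol91}, and was used for chaos measures in \cite{BJ14,Won20}. The passage to general kernels by splitting and Gaussian interpolation is in the spirit of \cite{Won20,Won19}.

At $\gamma=2$ the two roots merge, and a logarithmic factor has to be excluded. Section~\ref{sec:critical} does this with barrier estimates of the kind familiar from branching random walks. The estimates are uniform as $\gamma\uparrow2$, which also lets us extend \eqref{eq:FZZ} to $\gamma=2$. Section~\ref{sec:upper} proves the upper bound $\PP[Z>t]\le Ct^{-\theta}$ for all $\gamma$.

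Section~\ref{sec:main} shows that a tail measure exists and is universal. It then identifies this measure from the pole of \eqref{eq:FZZ} at $a=\theta$. The Gaussian comparison statements are proved in Section~\ref{sec:gauss}. The theorems of \cite{Hua23,Hua25,HL25} are not used.

\section{Estimates near the critical coupling}\label{sec:critical}
For $\gamma<2$, a bar denotes division by $2-\gamma$, as in $\bar\mu_\gamma=\mu_\gamma/(2-\gamma)$. Given a random variable $\xi$, we write $\Sigma_n$ for the random walk started at $0$ with steps distributed as $\xi$.

\subsection{Uniform moment bounds}

\begin{lemm}[Interior bound]\label{lem:uniform}
For compact $S\subset\Omega\cap\HH$ and $0<p<1$, we have $\sup_{1\le\gamma<2}\E[\bar M_\gamma(S)^p]<\infty$.
\end{lemm}

\begin{proof}
By Corollary~\ref{cor:transfer}, we may take the kernel $-\ln|z-w|$ and a square $S$ of side $\frac12$. Let $h(x)=\E[e^x\wedge\bar M_\gamma(S)]$, so that $h(x)\le\min(e^x,(2-\gamma)^{-1})$.

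Let $W'$ be the factor in \eqref{eq:scalingbulk} for $r=\frac12$. Cutting $S$ into four squares gives
\[
h(x)\le4\E[e^x\wedge W'\bar M_\gamma(S)]=\E[h(x+\xi)],
\]
where $\xi$ has the law of $-\ln W'$ under the probability $4W'd\PP$. This law is Gaussian, with mean $(2-\gamma^2/2)\ln2>0$ and variance $\sigma^2=\gamma^2\ln2$. For $x>0$, let $\tau=\inf\{n:x+\Sigma_n\le0\}$. Optional stopping yields
\[
h(x)\le1+(2-\gamma)^{-1}\PP[\tau=\infty].
\]

With $s=\theta-1\le C(2-\gamma)$, the process $e^{-s\Sigma_n}$ is a martingale. A Gaussian variable with negative mean and variance $\sigma^2$, conditioned to be positive, is stochastically dominated by $\sigma|N|$. This applies to the overshoot at time $\tau$, so
\[
e^{-sx}=\E[e^{-s(x+\Sigma_\tau)};\tau<\infty]\le e^{Cs}\,\PP[\tau<\infty].
\]
Hence $\PP[\tau=\infty]\le s(x+C)$ and $h(x)\le C(1+x)$. It follows that $\PP[\bar M_\gamma(S)>t]\le C(1+\ln t)/t$ for $t>1$, uniformly in $\gamma$.
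\end{proof}

\begin{lemm}[Boundary bound]\label{lem:barrier}
Take the exact kernel. Let $0<\epsilon\le\frac1b-1$ and suppose $\theta\le1+\frac\epsilon2$. Then
\[
\sup_{x\in\R}e^x\,\E\big[1\wedge(e^{-x}\Phi)^{1/b}\big]\le C_\epsilon\,\E[\Upsilon^{1+\epsilon}]^{1/(1+\epsilon)}.
\]
\end{lemm}

\begin{proof}
Multiplying $\mu$ by a constant preserves \eqref{eq:scaling} and \eqref{eq:subPhi}, so we may assume $\E[\Upsilon^{1+\epsilon}]=1$. Define $\Phi_n(I)$ like $\Phi(I)$, with $Q_I$ replaced by $I\times[2^{-n}|I|,|I|]$. Put
\[
h_n(x)=e^x\,\E\big[1\wedge(e^{-x}\Phi_n)^{1/b}\big].
\]
Then $h_0=0$ and $h_n(x)\le e^x$. Inequality \eqref{eq:subPhi} holds with $\Phi_{n+1}$ on the left and $\Phi_n$ on the right. Using scaling and $1\wedge u^{1/b}\le u^{1+\epsilon}$, we get
\begin{equation}\label{eq:recursion}
h_{n+1}(x)\le\E[h_n(x+\xi)]+e^{-\epsilon x}.
\end{equation}
Here $\xi$ has the law of $-\ln W$ under $2Wd\PP$. It is Gaussian, with mean $(1-1/\theta)\ln2$ and variance $(2/\theta)\ln2$.

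We have $\E[e^{-\epsilon\xi}]=\rho(1+\epsilon)\ge2^{\epsilon^2/4}$. By uniform integrability there are $R\ge1$ and $c>0$, depending only on $\epsilon$, with $\E[R\wedge e^{-\epsilon\xi}]\ge1+c$. Define
\[
h^*(x)=1+c^{-1}\big(R-R\wedge e^{-\epsilon x}\big)\in[1,1+R/c].
\]
For $x\ge0$ we have $R\wedge e^{-\epsilon(x+\xi)}\ge e^{-\epsilon x}(R\wedge e^{-\epsilon\xi})$, and therefore
\[
\E[h^*(x+\xi)]+e^{-\epsilon x}\le h^*(x).
\]
For $x<0$ we have $h_n(x)\le1\le h^*(x)$. By induction, \eqref{eq:recursion} gives $h_n\le h^*$ on $\R$ for all $n$. Monotone convergence concludes the proof.
\end{proof}

\subsection{The FZZ formula at criticality}
The convergence in \eqref{eq:critical} takes place in the open half-plane, so mass could a priori be lost at the boundary. The next lemma rules this out. Related limits for quantum disks are studied in \cite{AHPS}.

\begin{lemm}[No loss of mass at the boundary]\label{lem:escape}
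Let $Q_I\subset\Omega$ and $T_n=I\times[0,2^{-n}|I|]$. Then
\[
\lim_{n\to\infty}\limsup_{\gamma\uparrow2}\E[1\wedge\bar\mu_\gamma(T_n)]=0.
\]
\end{lemm}

\begin{proof}
By covering and Lemma~\ref{lem:compare}, it suffices to treat the exact kernel and $I=I_0$. Let $k_n(x)=e^x\E[1\wedge e^{-2x}\bar\mu_\gamma(T_n)]$. Apply Lemma~\ref{lem:barrier} to $\bar\mu_\gamma$ with $b=\epsilon=\frac12$, and Lemma~\ref{lem:uniform} with $p=\frac34$. For $\gamma$ near $2$, this gives $k_n(x)\le\min(e^x,C)$, uniformly in $\gamma$ and $n$.

The strip $T_{n+1}$ consists of two half-size copies of $T_n$. Hence $k_{n+1}(x)\le\E[k_n(x+\xi)]$, with $\xi$ as in \eqref{eq:recursion}. Stop the submartingale $(k_{n-j}(\Sigma_j))_{j\le n}$ when $\Sigma_j\le-y$. We obtain
\[
k_n(0)\le e^{-y}+C\,\PP\Big[\min_{j\le n}\Sigma_j>-y\Big].
\]
As $\gamma\uparrow2$, the walk converges to a centered Gaussian walk, which is recurrent. Let $\gamma\uparrow2$, then $n\to\infty$, then $y\to\infty$.
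\end{proof}

\begin{prop}[Critical exact formulas]\label{prop:FZZ}
For $\gamma=2$, the variable $L$ has the law of $2\pi/\sG_1$, and \eqref{eq:FZZ} holds for all $a\in(0,1)$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:FB}, because $(2-\gamma)\Gamma(1-\gamma^2/4)\to1$.

Fix $a\in(0,1)$. We claim that $\bar A_a$ converges in probability to the critical $A_a$ as $\gamma\uparrow2$. If the integrand is multiplied by a continuous function with compact support in $\DD\setminus\{0\}$, this follows from \eqref{eq:critical}. Near $0$, use \eqref{eq:annuli} with $p=a/2$. The exponent there equals $\gamma^2p(a-p)/2>0$, so Lemma~\ref{lem:uniform} shows that small neighborhoods of $0$ contribute uniformly little. Near $\partial\DD$, use Lemma~\ref{lem:escape} in the local charts $z\mapsto e^{iz}$, where the kernel has the form \eqref{eq:kernel}. This proves the claim, and shows that the limit is finite.

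By \eqref{eq:FZZ}, for bounded continuous $F$,
\[
\E[\bar L^aF(\bar A_a/\bar L^2)]=\E[\bar L^a]\,\E[F((2-\gamma)\lambda_\gamma/\sG_a)].
\]
The variables $\bar L^a$ are uniformly integrable by \eqref{eq:FB}, and $(2-\gamma)\lambda_\gamma\to1/\pi$. We may thus pass to the limit. The resulting identity of finite measures extends to all Borel $F\ge0$.
\end{proof}

\section{The upper bound on the tail}\label{sec:upper}
Fix a nondecreasing Lipschitz function $\kappa$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$.

\begin{lemm}[One-step relation]\label{lem:step}
Take the exact kernel and $\gamma\in(0,2]$. There is $\eta>0$, depending only on $\gamma$ and $b$, with the following property. If $q\in[\frac12,\theta]$ and $\E[Z^q]<\infty$, then for all $t>0$,
\begin{equation}\label{eq:stepZ}
\E[\kappa(Z/t)]\le2\E[\kappa(WZ/t)]+C\min(1,t^{-q-\eta}).
\end{equation}
If moreover $b=\frac12$ and $\varphi\in\mathcal C$, then
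\begin{equation}\label{eq:stepV}
\big|\E[\varphi(t^{-1}\cdot V)]-2\E[\varphi(t^{-1}W\cdot V)]\big|\le C\min(1,t^{-q-\eta}).
\end{equation}
\end{lemm}

\begin{proof}
Only large $t$ matters. We first bound the probability of
\[
\mathcal B_s=\{Z(I_0^{\rm L})>s,\ Z(I_0^{\rm R})>s\}\cup\{\Upsilon>s\}.
\]
Let $\delta\le\frac18$ be a power of $2$. Cut $I_0^{\rm L}$ into $I_1=[0,\frac14-\delta]$ and $J_1=[\frac14-\delta,\frac14]$. Cut $I_0^{\rm R}$ symmetrically into $I_2$ and $J_2$. Apply \eqref{eq:subZ} to both halves, with $S_\delta=I_0\times[\delta,\frac12]$. There are three kinds of terms.
\begin{itemize}
\item Since $\zeta(q)\ge\frac12$, scaling gives $\PP[Z(J_i)>s/3]\le C\delta^{1/2}s^{-q}$.
\item The set $S_\delta$ is a union of at most $1/\delta$ rectangles $U_J$ with $|J|\ge\delta$. By scaling, $\E[\mu(S_\delta)^{p_1}]\le C\delta^{-c}$. By \eqref{eq:interior}, the last term of \eqref{eq:subZ} exceeds $s/3$ with probability at most $C\delta^{-c}s^{-q_1}$. The same bound holds for $\PP[\Upsilon>s]$.
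\item On $Q_{I_1}\times Q_{I_2}$ we have $|K_0|\le2\ln(1/\delta)$, and $\E[Z(I_i)^q]\le\E[Z^q]$ by scaling. By Corollary~\ref{cor:transfer}(2), both $Z(I_1)$ and $Z(I_2)$ exceed $s/3$ with probability at most $C\delta^{-c}s^{-2q}$.
\end{itemize}
The exponent $c$ does not depend on $q$. With $d=\min(q_1-\theta,\frac12)$, we obtain
\[
\PP[\mathcal B_s]\le Cs^{-q}\big(\delta^{1/2}+\delta^{-c}s^{-d}\big).
\]
Choosing $\delta\asymp s^{-d/(2c)}$ gives $\PP[\mathcal B_s]\le Cs^{-q-\eta_0}$, with $\eta_0>0$ independent of $q$.

Now take $s=t^{1-\epsilon}$, where $\epsilon=\eta_0/(2\theta+2\eta_0)$. Then $\PP[\mathcal B_s]\le Ct^{-q-\eta_0/2}$. Outside $\mathcal B_s$, inequality \eqref{eq:subZ} gives $Z\le\max(Z(I_0^{\rm L}),Z(I_0^{\rm R}))+2s$, so
\[
\kappa(Z/t)\le\kappa(Z(I_0^{\rm L})/t)+\kappa(Z(I_0^{\rm R})/t)+Ct^{-\epsilon}\one_{\{Z>t/2\}}.
\]
Taking expectations and using \eqref{eq:scaling} proves \eqref{eq:stepZ} with $\eta=\min(\epsilon,\eta_0/2)$.

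For \eqref{eq:stepV}, write $V=V(I_0^{\rm L})+V(I_0^{\rm R})+(\mu(U_{I_0}),0)$ and apply \eqref{eq:jump} outside $\mathcal B_s$. There the third vector has norm $\Upsilon\le s$, so $\varphi$ vanishes on its dilate by $t^{-1}$. The error terms are the same as before.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
Let $\gamma\in(0,2]$ and $b\in[\frac12,1)$. For any kernel \eqref{eq:kernel}, and all cubes $Q_I$ in a given compact subset of $\Omega$,
\[
\PP[Z(I)>t]\le C|I|\,t^{-\theta}\qquad(t>0).
\]
\end{prop}

\begin{proof}
It suffices to prove $[Z]_\theta<\infty$ for the exact kernel and $I_0$. Indeed, $\E[W_r^\theta]=r$ then gives the factor $|I|$, and Corollary~\ref{cor:transfer} handles general kernels. If $|I|>\frac12$, one compares with a dilate of the exact field.

\smallskip
$\bullet$ Suppose $\gamma=2$. Lemma~\ref{lem:barrier} with $1+\epsilon=q_1$, together with \eqref{eq:interior}, gives $[\Phi]_1<\infty$. Proposition~\ref{prop:FZZ} and comparison with an arc of the circle give $[\nu(I_0)]_1<\infty$.

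\smallskip
$\bullet$ Suppose $\gamma<2$, so that $\rho<1$ on $(1,\theta)$. First take $1<q<\min(\theta,1/b)$. The rectangles $U_J$, with $J$ a dyadic subinterval of $I_0$, cover $Q_{I_0}\cap\HH$. Since $bq\le1$,
\[
\E[\Phi^q]\le\sum_J\E[\Upsilon(J)^q]=\E[\Upsilon^q]\sum_{n\geq0}\rho(q)^n<\infty.
\]
With \eqref{eq:classical}, this gives $\E[Z^q]<\infty$.

Now let $q\in(1,\theta)$ be any exponent with $\E[Z^q]<\infty$. Put
\[
H(x)=\E[\kappa(e^{-x}Z)],\qquad\mathcal TH(x)=2\E[H(x-\ln W)],\qquad\mathcal E(x)=\min(1,e^{-(q+\eta)x}).
\]
The operator $\mathcal T$ multiplies $e^{-sx}$ by $\rho(s)$. As $H(x)\le Ce^{-qx}$, we have $\mathcal T^nH\to0$. Iterating \eqref{eq:stepZ} therefore gives
\[
H\le C\sum_{n\ge0}\mathcal T^n\mathcal E.
\]
If $q+\eta\le\theta$, this yields $H(x)\le C_se^{-sx}$ for all $s\in(q,q+\eta)$, so we can replace $q$ by $q+\eta/2$. After finitely many steps we reach $q<\theta<q+\eta$.

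At that point $e^{\theta x}\mathcal E(x)\le e^{-c|x|}$. Let $\xi$ have the law of $-\ln W$ under $2W^\theta d\PP$. Then
\[
e^{\theta x}H(x)\le C\sum_{n\ge0}\E\big[e^{-c|x+\Sigma_n|}\big].
\]
The steps are Gaussian with mean $-\rho'(\theta)\ne0$. The expected number of visits of the walk to a unit interval is thus bounded uniformly over intervals, and the right-hand side is bounded in $x$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{The joint tail profile}
\begin{proof}[Proof of Theorem~\ref{th:joint}]
Throughout the proof $b=\frac12$, so $Z(I)=\|V(I)\|$. It suffices to consider $\varphi\in\mathcal C$.

\medskip
$\bullet$ \textbf{Step 1: existence of the limit for the exact kernel.}
Let $h(x)=e^{\theta x}\E[\varphi(e^{-x}\cdot V)]$. It is bounded by Proposition~\ref{prop:upper}. Apply \eqref{eq:stepV} with $q<\theta<q+\eta$. This gives
\[
h=h*\mathsf g+\mathcal E,\qquad|\mathcal E(x)|\le Ce^{-c|x|},
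\]
where $\mathsf g$ is the Gaussian density of $\ln W$ under the probability $2W^\theta d\PP$.

On the real line, $1-\widehat{\mathsf g}$ vanishes only at $0$, to order at most two. Hence
\[
\widehat{\mathsf k}(\omega)=-\frac{\omega^2\,\widehat{\mathsf g}(\omega)}{1-\widehat{\mathsf g}(\omega)}
\]
defines a Schwartz function $\mathsf k$, and $\mathsf k-\mathsf k*\mathsf g=\mathsf g''$. The bounded function $u=h*\mathsf g$ satisfies
\[
u''=\mathsf k*(h-h*\mathsf g)=\mathsf k*\mathcal E,
\]
which decays faster than any power. So $u'$ has a limit at $+\infty$, and this limit is $0$ because $u$ is bounded. Then $u'(x)=-\int_x^\infty u''$ is integrable at $+\infty$. Therefore $u$, and with it $h$, converges at $+\infty$.

The limit is a positive linear functional of $\varphi$, and Proposition~\ref{prop:upper} excludes any loss of mass at infinity. So $V$ has a tail measure, which we write as $|I_0|\Theta$. For $|I|=r|I_0|$ with $r\le1$, scaling and dominated convergence give
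\[
t^\theta\E[\varphi(t^{-1}\cdot V(I))]=\E[W_r^\theta h(\ln t-\ln W_r)]\longrightarrow|I|\,\Theta(\varphi).
\]

\medskip
$\bullet$ \textbf{Step 2: splitting into small cubes.}
We return to a general kernel. Let $I,I'$ be intervals with disjoint interiors. We claim that
\begin{equation}\label{eq:pair}
\PP[Z(I)>t,\ Z(I')>t]=o(t^{-\theta}).
\end{equation}
For disjoint intervals, this follows from Corollary~\ref{cor:transfer}(2) and Proposition~\ref{prop:upper}. For adjacent ones, cut from $I$ a piece of length $\delta$ touching $I'$, and use \eqref{eq:subZ}. By the disjoint case, \eqref{eq:interior} and Proposition~\ref{prop:upper}, the probability is at most $(C\delta+o(1))t^{-\theta}$. Since $\delta$ is arbitrary, \eqref{eq:pair} follows.

Partition $\R$ into intervals of a small length $r$. Keep the finitely many intervals $I$ whose cubes meet the support of $f$ or of $f_\partial$. Put $V^f=(\mu(f),\nu(f_\partial))$ and $V_I^f=(\mu(f\one_{Q_I}),\nu(f_\partial\one_I))$. The difference $V^f-\sum_IV_I^f$ involves only a compact subset of $\HH$, so its norm has a moment of order $q_1>\theta$. In particular $[\|V^f\|]_\theta<\infty$. Apply \eqref{eq:jump} and \eqref{eq:pair}, letting $t\to\infty$ and then $\epsilon\to0$. For fixed $r$, we get
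\begin{equation}\label{eq:split}
\E[\varphi(t^{-1}\cdot V^f)]=\sum_I\E[\varphi(t^{-1}\cdot V_I^f)]+o(t^{-\theta}).
\end{equation}

\medskip
$\bullet$ \textbf{Step 3: freezing the weights and the kernel.}
Let $x$ be the left endpoint of $I$, and set $\varphi_I(m,\ell)=\varphi(f(x)m,f_\partial(x)\ell)$. Let $\omega_I$ be the sum of the oscillations of $f$ and $f_\partial$ on $Q_I$ and of $g$ on $Q_I^2$. Then
\[
|\varphi(t^{-1}\cdot V_I^f)-\varphi_I(t^{-1}\cdot V(I))|\le C\min\Big(1,\frac{\sqrt{\omega_I}\,Z(I)}{t}\Big)\one_{\{Z(I)>ct\}}.
\]
Use $\min(1,y)\le\sqrt y$ and Proposition~\ref{prop:upper}. The expectation of the right-hand side is at most $C\omega_I^{1/4}|I|t^{-\theta}$.

Next apply Lemma~\ref{lem:compare} with $F(v)=\varphi_I(t^{-1}\cdot v)$ and $G(v)=\chi(\|v\|/t)$. The function $\mathcal DF$ is bounded and vanishes for $\|v\|\le ct$, so $\Lambda$ can be chosen independently of $t$ and $I$. Replacing $K$ by $K_0+g_x$ on $Q_I$ thus changes $\E[F(V(I))]$ by at most $C\omega_I|I|t^{-\theta}$.

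With $s=e^{-g_x/2}$, we have $K_0(z,w)+g_x=K_0(sz,sw)$, which is a covariance for small $r$. For this kernel, $V(I)$ has the law of $(s^{2/\theta-2}\mu(Q_{sI}),s^{-1}\nu(sI))$ under the exact kernel. By Step~1 and the homogeneity of $\Theta$, the quantity $t^\theta\E[\varphi_I(t^{-1}\cdot V(I))]$ then tends to $|I|\Psi(x)$, where
\[
\Psi(x)=e^{\frac{\theta-1}{2}g_x}\int\varphi\big(f(x)e^{-g_x/\theta}m,f_\partial(x)\ell\big)\,\Theta(dm,d\ell).
\]

The function $\Psi$ is bounded and almost everywhere continuous. Also $\sum_I\omega_I^{1/4}|I|\to0$ as $r\to0$, by dominated convergence. Letting $t\to\infty$ and then $r\to0$ in \eqref{eq:split}, we obtain
\begin{equation}\label{eq:universal}
\lim_{t\to\infty}t^\theta\E[\varphi(t^{-1}\cdot V^f)]=\int\Psi(x)\,dx.
\end{equation}
Steps 2 and 3 used only the local form of the kernel and its continuity off the diagonal. So \eqref{eq:universal} also holds on the half-cylinder $\overline\HH/2\pi\mathbb Z$.

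\medskip
$\bullet$ \textbf{Step 4: identification of $\Theta$.}
Transport the disk field of Section~\ref{sec:disk} to the half-cylinder, through $z\mapsto e^{iz}$. Its kernel is locally of the form \eqref{eq:kernel}, with $g_x=0$ on the boundary. In these coordinates $A_a=\mu(w_a)$, where
\[
w_a(x+iy)=e^{2(1-a)y/\theta}\Big(\frac{2y}{1-e^{-2y}}\Big)^{\gamma^2/2}.
\]
Note that $w_a=1$ on the boundary. Put $A^*=\mu(w_\theta\one_{\{y\le1\}})$. By \eqref{eq:universal}, the vector $V^*=(A^*,L)$ has tail measure $2\pi\Theta$.

Let $\psi$ be continuous on $[0,\infty)^2\setminus\{0\}$, with $\psi(u\cdot v)=\psi(v)$ for all $u>0$. Set $F_a(v)=\|v\|^a\psi(v)$. From
\[
\E[F_a(V^*)]=\int_0^\infty at^{a-1}\,\E[\psi(V^*);\|V^*\|>t]\,dt
\]
we deduce
\begin{equation}\label{eq:abel}
\lim_{a\uparrow\theta}(\theta-a)\E[F_a(V^*)]=2\pi\theta\,\Theta(\psi\one_{\{\|v\|>1\}}).
\end{equation}

We may replace $V^*$ by $(A_a,L)$ in \eqref{eq:abel}. Indeed, for $\frac34\theta\le a<\theta$,
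\[
0\le A_a-A^*\le(e^{2(\theta-a)/\theta}-1)A^*+\mu(w_{3\theta/4}\one_{\{y>1\}}).
\]
The last term has a moment of order $\theta/2$, by the first line of \eqref{eq:annuli} at the center of the disk. Together with \eqref{eq:abel} for $\psi=1$, this shows that $(\theta-a)\E[(A_a-A^*)^{a/2}]\to0$. By homogeneity and uniform continuity, for every $\epsilon>0$,
\[
|F_a(v+v')-F_a(v)|\le\epsilon\|v\|^a+C_\epsilon\|v'\|^a,
\]
uniformly in $a\in[\frac34\theta,\theta]$. The replacement is therefore justified.

Let $Y_a=(\lambda_\gamma/\sG_a,1)$. By \eqref{eq:FZZ} and Proposition~\ref{prop:FZZ},
\[
\E[F_a(A_a,L)]=\E[L^a]\,\E[F_a(Y_a)].
\]
As $a\uparrow\theta$, the law of $L$ gives $(\theta-a)\E[L^a]\to2\pi\theta c_\gamma$. Dominated convergence gives $\E[F_a(Y_a)]\to\E[F_\theta(Y_\theta)]$. Comparing with \eqref{eq:abel},
\[
\Theta(\psi\one_{\{\|v\|>1\}})=c_\gamma\,\E\big[\|Y_\theta\|^\theta\psi(Y_\theta)\big].
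\]
A homogeneous measure is determined by these integrals. Hence
\[
\Theta(\varphi)=c_\gamma\int_0^\infty\E[\varphi(\ell\cdot Y_\theta)]\,\theta\ell^{-\theta-1}d\ell.
\]
Inserting this in \eqref{eq:universal} proves the theorem.
\end{proof}

\subsection{Quotients and moments}
We now write $\Phi_b=\mu(Q_I)^b\nu(I)^{1-2b}$ for all $b\in[0,1)$.

\begin{proof}[Proof of Theorem~\ref{th:tail}]
The case $b=0$ is contained in Theorem~\ref{th:joint}. For $b>0$, choose $b'\in(\max(b,\frac12),1)$. Since $\Phi_b=\Phi_{b'}^{b/b'}\nu(I)^{1-b/b'}$, Proposition~\ref{prop:upper} gives
\[
\PP[\Phi_b>t,\ \nu(I)\le\epsilon t]\le\PP[\Phi_{b'}>\epsilon^{1-b'/b}t]\le C\epsilon^{\theta(b'/b-1)}t^{-\theta}.
\]
The set $\{m^b\ell^{1-2b}>1,\ \ell>\epsilon\}$ is bounded away from the origin, and its boundary is null for the limit measure in Theorem~\ref{th:joint}. Apply that theorem to this set, and let $\epsilon\to0$. We get
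\[
\lim_{t\to\infty}t^\theta\PP[\Phi_b>t]=c_\gamma\int_Ie^{\frac{\theta-1}{2}g_x}\,\E\Big[\Big(\frac{\lambda_\gamma e^{-g_x/\theta}}{\sG_\theta}\Big)^{b\theta}\Big]dx.
\]
Finally $\E[\sG_\theta^{-b\theta}]=\Gamma((1-b)\theta)/\Gamma(\theta)$. The expression of $C_\gamma$ follows from the reflection formula for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
If $\gamma<2$ and $g$ is only bounded, Corollary~\ref{cor:transfer} compares the moments in (1) with those for a dilate of the exact field, and \eqref{eq:annuli} remains valid. So in (1) we may assume that $g$ is continuous.

\smallskip
(1) The condition reads $p<\theta$ and $2p-q<\theta$. Suppose that it holds. Choose $a\in(\max(p,2p-q),\theta)$ and set $b=p/a<1$. Then
\[
\mu(Q_I)^p\nu(I)^{-q}=\Phi_b^{\,a}\,\nu(I)^{2p-q-a},
\]
and the last exponent is negative. The expectation is finite by Theorem~\ref{th:tail}, \eqref{eq:classical} and H\"older's inequality.

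If $p\ge\theta$, Corollary~\ref{cor:transfer}(2) and \eqref{eq:classical} give
\[
\E[\mu(U_I)^p\nu(I)^{-q}]\asymp\E[\mu(U_I)^p]\,\E[\nu(I)^{-q}]=\infty.
\]
If $p<\theta\le2p-q$, set $a=2p-q$ and $b=p/a<1$. The quotient equals $\Phi_b^{\,a}$ with $a\ge\theta$, and it is not integrable by Theorem~\ref{th:tail}.

\smallskip
(2) Applying (1) to a small cube avoiding the marked points shows that $p<2/\gamma^2$ is necessary. Assume this condition. Then only the neighborhoods of the marked points matter, and the expectations on the right of \eqref{eq:annuli} are finite and positive.

If all the other inequalities hold, the moments in \eqref{eq:annuli} decay geometrically. We sum them by subadditivity when $p\le1$, and by Minkowski's inequality when $p>1$. If one inequality fails, the corresponding moments do not tend to $0$. By dominated convergence, the $p$-th moment of the whole integral is then infinite.
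\end{proof}

\section{Gaussian comparison techniques}\label{sec:gauss}
The interpolation identity below is Kahane's \cite{Kah85}. Its multivariate form is recorded in \cite{Hua25}, where it is used under sign conditions to compare joint moments. Here we combine it with Gr\"onwall's lemma instead.

\begin{proof}[Proof of Lemma~\ref{lem:compare} and Proposition~\ref{prop:exist}]\leavevmode

\medskip
$\bullet$ \textbf{Step 1: subcritical masses.}
Restrict the bulk masses to $\{\im z\ge\delta\}$ and mollify both fields. The kernels still differ by at most $\Delta$. Take the two fields independent and set $X^s=\sqrt{1-s}\,X^0+\sqrt s\,X^1$. The $i$-th mass of $X^s$ is the total mass of a measure
\[
m_i^s(dz)=e^{\gamma_iX^s(z)-\frac{\gamma_i^2}{2}\E[X^s(z)^2]}\sigma_i(dz),
\]
with $\gamma_i\le2$ and $\sigma_i$ finite and deterministic. Gaussian integration by parts gives
\[
\frac{d}{ds}\E[F(\mathbf m^s)]=\frac12\sum_{i,j}\gamma_i\gamma_j\,\E\Big[\partial_{ij}F(\mathbf m^s)\iint(K^1-K^0)(z,w)\,m_i^s(dz)\,m_j^s(dw)\Big].
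\]
Its absolute value is at most $2\Lambda\Delta\,\E[G(\mathbf m^s)]$, and the same holds with $G$ in place of $F$. Gr\"onwall's lemma gives $\E[G(\mathbf m^s)]\le e^{2\Lambda\Delta s}\E[G(\mathbf m^0)]$. Integrating in $s$ proves the inequality for the regularized masses. Bounded convergence removes the mollification, and then the cutoff $\delta$.

The constants do not depend on the $\gamma_i$ or the $\sigma_i$. In particular, they are unchanged when masses are divided by $2-\gamma$.

\medskip
$\bullet$ \textbf{Step 2: existence of the critical measures.}
Let $f\ge0$ be continuous with compact support in $\Omega\cap\HH$. Near this support, write $K=\mathsf L+\tilde g$, with $\mathsf L(z,w)=-\ln|z-w|$ and $\tilde g$ continuous. Let a superscript $\delta$ denote convolution in both variables with an even smooth probability density $\varrho$ of compact support, at scale $\delta$. Then
\[
\mathsf L+\tilde g^\delta=K^\delta+(\mathsf L-\mathsf L^\delta).
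\]
The last kernel is translation invariant. In dimension $d$, its Fourier transform is a positive multiple of $|\omega|^{-d}(1-\widehat\varrho(\delta\omega)^2)\ge0$. So $\mathsf L+\tilde g^\delta$ is a covariance with a smooth correction, and its uniform distance $\Delta_\delta$ to $K$ tends to $0$.

Let $u_\gamma=M_\gamma(f)/(2-\gamma)$. Apply Step~1 to the pair $(u_\gamma,u_{\gamma'})$, with $G=1$ and
\[
F(u,u')=\Big(\frac u{1+u}-\frac{u'}{1+u'}\Big)^2.
\]
For the smooth correction, $u_\gamma$ converges in probability. For the original kernel we get
\[
\limsup_{\gamma,\gamma'\uparrow2}\E[F(u_\gamma,u_{\gamma'})]\le e^{2\Lambda\Delta_\delta}-1.
\]
Letting $\delta\to0$ shows that $u_\gamma$ converges in probability in $[0,\infty]$. Step~1 with $G=\chi(u/t)$ shows that the limit is finite. Since $f$ is arbitrary, $M_2$ exists. The same argument with $d=1$, for the field $X/\sqrt2$ on $\R$, constructs $\nu_2$.

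\medskip
$\bullet$ \textbf{Step 3: critical masses.}
Letting $\gamma\uparrow2$ in Step~1 proves the comparison for integrals of continuous functions against $M_2$ and $\nu_2$. The proof of Corollary~\ref{cor:transfer}(1) then transfers \eqref{eq:classical} from smooth to continuous corrections.

For the kernel $\mathsf L$, a given segment is almost surely not charged by $M_2$. Otherwise, by translation invariance, uncountably many disjoint segments would each be charged with positive probability, which is impossible for a locally finite random measure. Approximate the indicator of the segment from above by continuous functions, and compare with $G=\chi$. This extends the statement to all kernels. Points are handled in the same way for $\nu_2$.

Consequently, \eqref{eq:critical} also holds for the masses of intervals and of interior rectangles. The comparison passes to these masses, and finally to rectangles touching $\R$, by removing the cutoff $\{\im z\ge\delta\}$.
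\end{proof}

\begin{thebibliography}{DKRV16}

\bibitem[AG21]{AG21} M.~Ang and E.~Gwynne, \emph{Liouville quantum gravity surfaces with boundary as matings of trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021).

\bibitem[ARS21]{ARS} M.~Ang, G.~Remy and X.~Sun, \emph{FZZ formula of boundary Liouville CFT via conformal welding}, arXiv:2104.09478.

\bibitem[AHPS21]{AHPS} J.~Aru, N.~Holden, E.~Powell and X.~Sun, \emph{Mating of trees for critical Liouville quantum gravity}, arXiv:2109.00275.

\bibitem[APS19]{APS19} J.~Aru, E.~Powell and A.~Sep\'ulveda, \emph{Critical Liouville measure as a limit of subcritical measures}, Electron. Commun. Probab. 24 (2019).

\bibitem[BJ14]{BJ14} J.~Barral and X.~Jin, \emph{On exact scaling log-infinitely divisible cascades}, Probab. Theory Related Fields 160 (2014).

\bibitem[Ber17]{Ber17} N.~Berestycki, \emph{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. 22 (2017).

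\bibitem[DKRV16]{DKRV16} F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas, \emph{Liouville quantum gravity on the Riemann sphere}, Comm. Math. Phys. 342 (2016).

\bibitem[DRSV14]{DRSV14} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas, \emph{Renormalization of critical Gaussian multiplicative chaos and KPZ relation}, Comm. Math. Phys. 330 (2014).

\bibitem[DL83]{DL83} R.~Durrett and T.~Liggett, \emph{Fixed points of the smoothing transformation}, Z. Wahrsch. Verw. Gebiete 64 (1983).

\bibitem[Gol91]{Gol91} C.~Goldie, \emph{Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. 1 (1991).

\bibitem[Hua23]{Hua23} Y.~Huang, \emph{Moment bounds for Gaussian multiplicative chaos with higher-dimensional singularities}, arXiv:2302.06097.

\bibitem[Hua25]{Hua25} Y.~Huang, \emph{Tail profile of bulk Gaussian multiplicative chaos measures I: bulk/boundary quotients}, arXiv:2502.09121.

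\bibitem[HL25]{HL25} Y.~Huang and Y.~Liu, \emph{Bulk/boundary quotients of Gaussian multiplicative chaos measures II: tail profile of bulk Gaussian multiplicative chaos measures in the exact scale-invariant case}, arXiv:2509.17363.

\bibitem[HRV18]{HRV18} Y.~Huang, R.~Rhodes and V.~Vargas, \emph{Liouville quantum gravity on the unit disk}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).

\bibitem[Kah85]{Kah85} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).

\bibitem[Lac22]{Lac24} H.~Lacoin, \emph{Critical Gaussian multiplicative chaos revisited}, arXiv:2209.06683.

\bibitem[Pow21]{Pow21} E.~Powell, \emph{Critical Gaussian multiplicative chaos: a review}, Markov Process. Related Fields 27 (2021).

\bibitem[Rem20]{Rem20} G.~Remy, \emph{The Fyodorov--Bouchaud formula and Liouville conformal field theory}, Duke Math. J. 169 (2020).

\bibitem[RV14]{RV14} R.~Rhodes and V.~Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014).

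\bibitem[RV19]{RV19} R.~Rhodes and V.~Vargas, \emph{The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient}, Ann. Probab. 47 (2019).

\bibitem[Sha16]{Sha16} A.~Shamov, \emph{On Gaussian multiplicative chaos}, J. Funct. Anal. 270 (2016).

\bibitem[Won19]{Won19} M.~D.~Wong, \emph{Tail universality of critical Gaussian multiplicative chaos}, arXiv:1912.02755.

\bibitem[Won20]{Won20} M.~D.~Wong, \emph{Universal tail profile of Gaussian multiplicative chaos}, Probab. Theory Related Fields (2020), arXiv:1902.04054.

\end{thebibliography}

\end{document}
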